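\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\ddr}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Multitype continuous-state branching processes:\\ extremal limits, super-individuals and the number of Eves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foucart and Ma proved that a flow of continuous-state branching processes with infinite mean or infinite variation converges, after a non-linear renormalisation, to an extremal process whose jumps are the super-individuals. We extend their theorem to all irreducible mechanisms with $d$ types, without any regularity assumption. In the supercritical case the limit is a scalar extremal process, common to all the types. In the subcritical case the scalar statement is false. The limit is then an extremal process of dimension at most $d$, and the population concentrates, in probability, on the progenies of at most $d$ ancestors. The bound $d$ is attained, and the concentration need not hold almost surely. The scalar almost-sure statement is recovered under a migration condition which is void when $d=1$.
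\end{abstract}

\section{Introduction and main result}

A continuous-state branching process (CSBP) with infinite mean grows faster than any exponential, and a subcritical one with infinite variation decays faster than any exponential. Foucart and Ma \cite{FM} described both situations for the flow of CSBPs of Bertoin and Le Gall \cite{BLG}. Their main theorem states that, in the absence of explosion and of absorption respectively, a slowly varying function of the population size, multiplied by $e^{\mp t}$, converges almost surely to the record process of a Poisson point process. The records are the ancestors whose progeny overwhelms that of everyone below them. The proof relies on the cumulant solving a scalar differential equation, so that it can be inverted and its trajectories are time shifts of each other. Neither fact survives when the individuals have types. This article determines what the theorem becomes in that case.

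Let $\{1,\dots,d\}$ be the set of types. A branching mechanism is a map $\Psi:\R_+^d\to\R^d$ of the form
\begin{equation}\label{LK}
\Psi_j(f)=\frac{\sigma_j^2}{2}f_j^2+\gamma_jf_j-\sum_{k\ne j}b_{jk}f_k+\int_{\R_+^d\setminus\{0\}}\left(e^{-\la f,r\ra}-1+f_jr_j1_{\{r_j\le1\}}\right)\pi_j(\ddr r),
\end{equation}
where $\gamma_j\in\R$, $\sigma_j,b_{jk}\ge0$ and $\int1\wedge(r_j^2+\sum_{k\neq j}r_k)\,\pi_j(\ddr r)<\infty$. We assume that $\Psi$ is \emph{irreducible}: the graph with an edge from $j$ to $k\neq j$ whenever $b_{jk}>0$ or $\pi_j(r_k>0)>0$ is strongly connected. Write $|r|=\sum_j|r_j|$ and fix an initial composition $\m\in(0,\infty)^d$ with $|\m|=1$. We denote by $X_t(x)=(X^{(1)}_t(x),\dots,X_t^{(d)}(x))$ the progeny at time $t$ of the individuals in $[0,x]$, with $X_0(x)=x\m$, and by $\Delta X_t(x)=X_t(x)-X_t(x-)$ that of the individual $x$. The next two notions come from Bertoin, Fontbona and Mart\'inez \cite{BFM} and from \cite{FM}.

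\begin{definition}
The sets of prolific individuals and of super-individuals are
\[
\mathcal P:=\Big\{x>0;\ \lim_{t\to\infty}|\Delta X_t(x)|=\infty\Big\},\qquad
\mathcal S:=\Big\{x>0;\ \lim_{t\to\infty}\frac{|\Delta X_t(x)|}{|X_t(x-)|}=\infty\Big\}.
\]
\end{definition}

The hypotheses are expressed through one scalar function. For $y>0$ define the matrix
\[
M_{jk}(y):=b_{jk}1_{\{j\ne k\}}-\Big(\gamma_j+\frac{\sigma_j^2}2y\Big)1_{\{j=k\}}+\int\Big(r_k\frac{1-e^{-y|r|}}{y|r|}-r_j1_{\{j=k,\,r_j\le1\}}\Big)\pi_j(\ddr r).
\]
Let $\varrho(y)$ be its Perron--Frobenius eigenvalue and set $\bar\Psi(y):=-y\varrho(y)$. When $d=1$, one has $\bar\Psi=\Psi$. We use the conventions $\sup\emptyset=0$ and $G(\infty)=0$.

\begin{theorem}\label{main}
Let $(X_t(x),t\ge0,x\ge0)$ be the flow of Section \ref{flow}, with an irreducible mechanism $\Psi$.
\begin{itemize}
\item[i)] Suppose that $\bar\Psi(y)/y\to-\infty$ as $y\to0$ and that the process does not explode. There is a continuous non-increasing function $G$, slowly varying at $0$, such that almost surely, for all $x\ge0$ and all types $j$,
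\[
\lim_{t\to\infty}e^{-t}G\Big(\frac1{|X_t(x)|}\Big)=\lim_{t\to\infty}e^{-t}G\Big(\frac1{X^{(j)}_t(x)}\Big)=Z(x):=\sup_{x_i\le x}Z_i .
\]
Here $\sum_i\delta_{(x_i,Z_i)}$ is a Poisson point process on $\R_+\times(0,\infty)$ with intensity $\ddr x\otimes\mu$, and $\mu(z,\infty)=G^{-1}(z)$. Furthermore $\mathcal S\cap\mathcal P=\{x>0;\Delta Z(x)>0\}$ a.s.

\item[ii)] Suppose that $\bar\Psi\ge0$, that $\bar\Psi(y)/y\to\infty$ as $y\to\infty$ and that $\int^\infty\ddr y/\bar\Psi(y)=\infty$. There are $p\in\{1,\dots,d\}$ and non-decreasing functions $F_1,\dots,F_p:\R_+^d\to\R_+$ such that almost surely, for all $x\ge0$ and $l\le p$,
\begin{equation}\label{vector}
\lim_{t\to\infty}e^tF_l(X_t(x))=Z^l(x):=\sup_{x_i\le x}Z_i^l .
\end{equation}
Here $\sum_i\delta_{(x_i,Z_i^1,\dots,Z^p_i)}$ is a Poisson point process with intensity $\ddr x\otimes\mu$, and the marginals of $\mu$ on $(0,\infty)$ are infinite measures with finite continuous tails. Almost surely, every super-individual is a jump time of $(Z^1,\dots,Z^p)$.

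For $x>0$, let $\mathsf e_l(x)$ be the last jump time of $Z^l$ in $[0,x]$, and let $T_x(y):=\inf\{t;|X_t(x)|\le1/y\}$. There are deterministic functions $a_1,\dots,a_p\ge0$ such that, for every $x>0$, in probability,
\begin{equation}\label{eves}
\max_{l\le p}\frac{|\Delta X_t(\mathsf e_l(x))|}{|X_t(x)|}\underset{t\to\infty}{\longrightarrow}1
\qquad\text{and}\qquad
\frac{e^{T_x(y)}}{\max_{l\le p}a_l(y)Z^l(x)}\underset{y\to\infty}{\longrightarrow}1 .
\end{equation}

\item[iii)] In the setting of ii), suppose in addition that
\begin{equation}\label{mig}
\lim_{y\to\infty}\int_y^{\chi(y)}\frac{\ddr z}{\bar\Psi(z)}=0,\quad\text{where }\chi(y):=\sup\Big\{\max_jf_j;\ f\in\R_+^d,\ \Psi(f)\in\R_+^d,\ \min_jf_j\le y\Big\}.
\end{equation}
Then $p=1$. There is a continuous decreasing function $G$, slowly varying at $\infty$, such that $\mu(z,\infty)=G^{-1}(z)$ and almost surely
\[
\lim_{t\to\infty}e^tG\Big(\frac1{|X_t(x)|}\Big)=Z^1(x)\ \text{ for all }x\ge0,\qquad \mathcal S=\{x>0;\Delta Z^1(x)>0\}.
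\]
\end{itemize}
\end{theorem}

For $d=1$ one has $\chi(y)=y$, and parts i) and iii) are Theorem 1 of \cite{FM}. In general, the first hypothesis of i) says that $\int_{|r|>1}|r|\pi_j(\ddr r)=\infty$ for at least one $j$. Set $\psi_j(y):=\Psi_j(ye_j)$, where $(e_j)$ is the canonical basis. The hypotheses of ii) say that the process is critical or subcritical, that every $\psi_j$ has infinite variation and that at least one $\psi_j$ is persistent. Condition (\ref{mig}) holds for instance when
\begin{equation}\label{mig2}
\text{the graph }\{b_{jk}>0\}\text{ is strongly connected and }\ \log\max_j\frac{\psi_j(y)}y=o\Big(\min_j\frac{\psi_j(y)}y\Big)\text{ as }y\to\infty.
\end{equation}

One might expect the conclusion of iii) to hold without (\ref{mig}). It does not, and part ii) is optimal in two respects. In Example \ref{ex1}, $d$ different ancestors take over the population in turn, $p=d$, and no function $G$ renormalises the total mass. In Example \ref{ex2}, the first convergence in (\ref{eves}) is not almost sure. The functions $G$ and $F_l$ are built from solutions of $\dot u=\Psi(u)$. Under a growth condition, $G$ is given asymptotically by the formula of \cite{FM} with $\bar\Psi$ in place of $\Psi$ (Proposition \ref{explicit}).

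Non-linear limit theorems with one type go back to the work on Galton--Watson processes with infinite mean; see Grey \cite{Grey2}, Schuh and Barbour \cite{SB} and Cohn and Pakes \cite{CP}. The concentration of a one-type population on a single ancestor, called the Eve, was characterised by Labb\'e \cite{Lab} and by Duquesne and Labb\'e \cite{DL}. The study begun in \cite{FM} was continued for ancestral lineages in \cite{FMM} and for processes with immigration in \cite{FMY}, again with one type. For structured populations, the almost-sure limit theorems known to us, such as those of Kyprianou, Palau and Ren \cite{KPR} and of Ren, Song and Zhang \cite{RSZ}, require a finite mean. Fleischmann and Sturm \cite{FS} study a superprocess with infinite mean, but its total mass is a one-type CSBP. Infinite type spaces are not considered here.

We use the exponential martingales of Grey \cite{Grey} and his threshold argument \cite{Grey2}, as adapted in \cite{FM}. The new points are the following. In the supercritical case, an infinite mean makes all the types comparable after an arbitrarily short time. In the subcritical case there is no such comparison. We use instead that any $d+1$ time shifts of a solution of $\dot u=\Psi(u)$ are linearly dependent, which forces the martingale limits to be indicators. We then show that at most $d$ of the resulting thresholds generate all the others. This last step borrows the notion of a join-irreducible element from lattice theory \cite{Bir}, and its conclusion resembles Blackwell's theorem on finite inhomogeneous Markov chains \cite{Bla}.

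Section \ref{prelim} constructs the flow and attaches an extremal process to suitable solutions of $\dot u=\Psi(u)$. Section \ref{super} proves part i). Section \ref{sub} proves parts ii) and iii) and gives the two counterexamples. Section \ref{neveu} computes $G$ and treats Neveu's processes with migration.

\section{Preliminaries}\label{prelim}

\textbf{Notation.} Inequalities, maxima and minima of vectors are taken coordinatewise. We write $\one=(1,\dots,1)$ and $\|f\|=\max_j|f_j|$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Multitype continuous-state branching processes}

To each $\Psi$ of the form (\ref{LK}) corresponds a Feller process $X$ on $\R_+^d$, possibly explosive, without negative jumps (Theorem 2.7 in \cite{DFS}). We write $\PP_\xi$ for its law started from $\xi$ and $(\F_t)$ for its filtration. It is characterised by
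\[
\E_\xi\big[e^{-\la f,X_t\ra}\big]=e^{-\la v_t(f),\xi\ra},\qquad \partial_tv_t(f)=-\Psi(v_t(f)),\quad v_0(f)=f .
\]
From now on the process does not explode; this is automatic when the mean is finite. The maps $v_t$ then form a semigroup on $\R_+^d$. Their coordinates are Laplace exponents of infinitely divisible laws, so they are continuous, non-decreasing and subadditive, and vanish at $0$.

The function $\Psi_j$ is non-increasing in $f_k$ for $k\ne j$. The matrix $M(y)$ is irreducible with non-negative off-diagonal entries, and its entries are non-increasing in $y$. Since $s\mapsto(1-e^{-s})/s$ decreases,
\begin{equation}\label{comp}
-\Psi(f)\ge M(y)f\ \text{ if }f\le y\one,\qquad-\Psi(f)\le M(y)f\ \text{ if }f\ge y\one .
\end{equation}
In particular
\begin{equation}\label{lin}
v_t(f)\ge e^{tM(y)}f\quad\text{if }v_s(f)\le y\one\text{ for all }s\le t.
\end{equation}
Hence $v_t(f)\in(0,\infty)^d$ whenever $f\ne0$ and $t>0$. For $f\in(0,\infty)^d$ one has $\partial_tv_t(f)=-Dv_t(f)\Psi(f)$, and the Jacobian $Dv_t(f)$ has non-negative entries. So $t\mapsto v_t(f)$ is non-decreasing if $\Psi(f)\le0$ and non-increasing if $\Psi(f)\ge0$.

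\subsection{Continuous population model}\label{flow}

By the branching property and Kolmogorov's theorem, there is a right-continuous process $x\mapsto(X_t(x),t\in\Q_+)$ with stationary independent non-negative increments, such that $X(x)$ has law $\PP_{x\m}$. Its L\'evy--It\^o decomposition reads $X_t(x)=X_t([0,x])$, where for a bounded Borel set $B$
\begin{equation}\label{poisson}
X_t(B):=\mathrm{Leb}(B)\,c_t+\sum_{x_i\in B}X_t^i .
\end{equation}
The drift $(c_t)$ is deterministic, and $\sum_i\delta_{(x_i,X^i)}$ is a Poisson point process with intensity $\ddr x\otimes N$, for a $\sigma$-finite measure $N$ on non-zero paths. We have $X_t(x-)=X_t([0,x))$ and $\Delta X_t(x)=X_t(\{x\})$. All these processes are extended to real $t$ by taking upper limits from the right; for fixed $x$ this gives the c\`adl\`ag version. For $d=1$ this is the Poisson construction of \cite{DL}.

\begin{lemma}\label{markov}
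Let $t\in\Q_+$. Under $N$, on $\{w_t\ne0\}$ and given $w_t$, the path $w_{t+\cdot}$ has law $\PP_{w_t}$.
\end{lemma}
\begin{proof}
Let $H(w)=\sum_n\la f_n,w_{s_n}\ra$ be a finite sum, and define $h$ by $\E_\xi[e^{-H(X)}]=e^{-\la h,\xi\ra}$. For every $f$, the Markov property gives $\E_\m[e^{-\la f,X_t\ra-H(X_{t+\cdot})}]=\E_\m[e^{-\la f+h,X_t\ra}]$. Computing both sides from (\ref{poisson}), we find that
\[
N\big[e^{-\la f,w_t\ra}(1-e^{-H(w_{t+\cdot})})\big]-N\big[e^{-\la f,w_t\ra}(1-e^{-\la h,w_t\ra})\big]
\]
does not depend on $f$. These are Laplace transforms of two finite measures on $\R_+^d$, which therefore agree outside the origin.
\end{proof}

\subsection{Waves and extremal processes}

A \emph{wave} is a map $u:\R\to\R_+^d$ such that $v_s(u(t+s))=u(t)$ for all $t\in\R$ and $s\ge0$. A non-zero wave takes its values in $(0,\infty)^d$, where $\Psi$ is smooth, and solves $\dot u=\Psi(u)$. Thus a wave is determined by $u(0)$. For $\theta\in\R$, the process $e^{-\la u(t+\theta),X_t\ra}$ is a bounded martingale. Hence
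\begin{equation}\label{W}
W_\theta:=\lim_{t\to\infty}\la u(t+\theta),X_t\ra\in[0,\infty]\ \text{ exists a.s., and }\ \E_\xi[e^{-W_\theta}\,|\,\F_t]=e^{-\la u(t+\theta),X_t\ra}.
\end{equation}
We call $u$ \emph{sharp} if $W_\theta\in\{0,\infty\}$ $\PP_\xi$-a.s.\ for all $\theta$ and $\xi$.

In the rest of this section, $u$ is a non-zero sharp wave of one of two kinds. Either it is non-increasing with $u(+\infty)=0$, and we set $\eps=1$, or it is non-decreasing with $u(-\infty)=0$, and we set $\eps=-1$. The function $g(t):=\la u(t),\m\ra$ is strictly monotone, since $u$ cannot be constant on an interval. Define
\[
F_u(\xi):=\inf\{z>0;\ \la u(\eps\log z),\xi\ra\le1\},\qquad L^z_t(w):=\la u(t+\eps\log z),w_t\ra .
\]
Then $L_t^z(w)$ is non-increasing in $z$, and $e^{-\eps t}F_u(w_t)=\inf\{z>0;L_t^z(w)\le1\}$. We say that a path $w$ has \emph{threshold} $Z_u(w)\in[0,\infty]$ if $L^z_t(w)$ tends to $0$ for all $z>Z_u(w)$ and to $\infty$ for all $z\in(0,Z_u(w))$. In that case $e^{-\eps t}F_u(w_t)\to Z_u(w)$. Applying sharpness to rational $z$, we see that $X$ has a threshold $Z_u$ almost surely. By (\ref{W}) and the continuity of $u$,
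\begin{equation}\label{law}
\PP_\xi(Z_u\le z\,|\,\F_t)=\exp\big(-\la u(t+\eps\log z),X_t\ra\big),\qquad z>0 .
\end{equation}
In particular $Z_u$ is finite and has no atom in $(0,\infty)$.

\begin{Prop}\label{ext}
Almost surely each $X^i$ has a threshold $Z_i$, and for every bounded Borel set $B$ the path $X(B)$ has threshold $\sup_{x_i\in B}Z_i$. The points $(x_i,Z_i)$ with $Z_i>0$ form a Poisson point process with intensity $\ddr x\otimes\mu$, where $\mu(z,\infty)=g(\eps\log z)$.
\end{Prop}
\begin{proof}
The existence of the $Z_i$ follows from Lemma \ref{markov}. Fix $z>0$ and an integer $n\geq 1$. By Lemma \ref{markov} again, each $L^z_t(X^i)$ tends to $0$ or to $\infty$. Let $Y$ be obtained from $X(n)$ by deleting the atoms for which the limit is $\infty$. The event $\{L_t^z(Y)\to0\}$ is unaffected by the removal of finitely many atoms, so its probability is $0$ or $1$ by Kolmogorov's law. It contains $\{L_t^z(X(n))\to0\}$, whose probability is $e^{-ng(\eps\log z)}>0$. Hence $L^z_t(Y)\to0$ a.s.

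It follows that almost surely, for all $B\subset[0,n]$, $L_t^z(X(B))$ tends to $\infty$ if $B$ contains a deleted atom, and to $0$ otherwise. These limits pass from rational to real times because $u$ is continuous. Taking $B=[0,n]$ gives $N(L^z_t\to\infty)=g(\eps\log z)$. It remains to let $z$ run through the rationals and to use the continuity of $g$.
\end{proof}

The positive $Z_i$ are distinct, since $\mu$ has no atom. Define $G$ by $G(g(t))=e^{\eps t}$, with $G=0$ to the right of the range of $g$. Then $\mu(z,\infty)=G^{-1}(z)$. Let $Z(x):=\sup_{x_i\le x}Z_i$.

\begin{corollary}\label{total}
Suppose that for every $\delta>0$ and all large $t$,
\begin{equation}\label{har}
u(t+\eps\delta)\le g(t)\one\le u(t-\eps\delta).
\end{equation}
Then almost surely $e^{-\eps t}G(1/|X_t(x)|)\to Z(x)$ for all $x\ge0$, and $\mathcal S\cap\{x;Z(x)>0\}=\{x>0;\Delta Z(x)>0\}$.
\end{corollary}
\begin{proof}
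By (\ref{har}), if $w$ has a threshold, then $g(t+\eps\log z)|w_t|$ tends to $0$ for $z>Z_u(w)$ and to $\infty$ for $z<Z_u(w)$. This gives the convergence. It also shows that $|w_t|/|w'_t|\to\infty$ whenever $Z_u(w)>Z_u(w')$. The paths $\Delta X(x_i)$ and $X(x_i-)$ have thresholds $Z_i$ and $Z(x_i-)$, and these are different as soon as $Z(x_i)>0$.
\end{proof}

\section{Supercritical processes}\label{super}

In this section the hypotheses of Theorem \ref{main}-i) are in force.

\subsection{Comparison of the types}

\begin{lemma}\label{mix}
For every $\delta>0$ one has $v_\delta(f)\ge2\|f\|\one$ for all small enough $f\in\R_+^d$.
\end{lemma}
\begin{proof}
Since $\varrho(0+)=\infty$, some entry of $M(y)$ tends to $\infty$ as $y\to0$. For $y\le1$ we have $M(y)+CI\ge M(1)+CI\ge0$. Any two types are joined by a walk that uses the diverging entry and otherwise only positive entries of $M(1)+CI$. Expanding the exponential, we see that every entry of $e^{\delta M(y)}$ tends to $\infty$. Fix $y$ such that all of them exceed $2$. By Dini's theorem, $\sup_{s\le\delta}\|v_s(f)\|\le y$ for small $f$, and (\ref{lin}) applies.
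\end{proof}

\begin{lemma}\label{exist}
There is a non-zero non-increasing wave $u$ with $u(+\infty)=0$. It is sharp and satisfies (\ref{har}), and the associated function $G$ is slowly varying at $0$.
\end{lemma}
\begin{proof}
Take $y_0$ with $\varrho(y_0)>0$, and a positive eigenvector $h$ of $M(y_0)$ with $\|h\|=y_0$. By (\ref{comp}), $\Psi(h/n)\le0$, so $t\mapsto v_t(h/n)$ is non-decreasing. By (\ref{lin}) its norm reaches $y_0$ at some time $t_n$, and $t_n\to\infty$ because $v_t(h/n)\to0$ for fixed $t$. The functions $t\mapsto v_{t_n-t}(h/n)$ are non-increasing and bounded by $y_0\one$ on $[0,t_n]$. Along a subsequence they converge at all positive integers, hence everywhere, to a non-increasing wave $u$ with $\|u(0)\|=y_0$. The vector $f=u(+\infty)$ satisfies $0=-\Psi(f)\ge M(y_0)f$. Multiplying by a positive left eigenvector of $M(y_0)$ gives $f=0$.

By Lemma \ref{mix}, $u(t-\delta)\ge2\|u(t)\|\one$ for large $t$. This implies (\ref{har}). It also gives $g(t-\delta)\ge2g(t)$, so that $1\le G(y)/G(2y)\le e^\delta$ for small $y$. Lastly, $u(\theta)\le v_t(2u(t+\theta))\le u(\theta-\delta)$ for large $t$. Letting $t\to\infty$ and then $\delta\to0$, we get $\E_\xi[e^{-2W_\theta}]=\E_\xi[e^{-W_\theta}]$, so $u$ is sharp.
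\end{proof}

\begin{lemma}\label{types}
Under each $\PP_\xi$, almost surely, $X_t\to0$ on $\{Z_u=0\}$, and $e^{-t}G(1/X_t^{(j)})\to Z_u$ for every type $j$.
\end{lemma}
\begin{proof}
By (\ref{law}), $\PP_\xi(Z_u=0\,|\,\F_t)\le e^{-\la u(0),X_t\ra}$, and the left side tends to $1$ on $\{Z_u=0\}$. This proves the first claim. In the second, the upper bound follows from $X^{(j)}\le|X|$.

For the lower bound, fix $\delta>0$. By convexity $\psi_j(y)\le Cy$ on $[0,1]$, and $\Psi_j(f)\le\psi_j(f_j)$. So the $j$-th coordinate of $v_s(ye_j)$ is at least $ye^{-Cs}$ for $y\le1$. It follows that $\exp(-e^{C(s-2\delta)}X_s^{(j)})$, $s\le2\delta$, is a supermartingale. Let $2c>0$ be the smallest coordinate of $v_\delta(e^{-C\delta}e_j)$. The maximal inequality yields
\[
\PP_\xi\Big(\inf_{\delta\le s\le2\delta}X_s^{(j)}\le c|\xi|\Big)\le e^{c|\xi|}e^{-2c|\xi|}=e^{-c|\xi|}.
\]
On $\{Z_u>0\}$, $|X_t|$ grows at least exponentially, because $g(t-\delta)\ge2g(t)$ for large $t$. By the conditional Borel--Cantelli lemma, on this event $X_s^{(j)}\ge c|X_{n\delta}|$ for all large $n$ and all $s\in[(n+1)\delta,(n+2)\delta]$. Thus $g(s+\log z)X_s^{(j)}\to\infty$ for $z<e^{-2\delta}Z_u$, and $\delta$ is arbitrary.
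\end{proof}

\subsection{Proof of Theorem \ref{main}-i)}

Take the wave of Lemma \ref{exist}. Proposition \ref{ext} and Corollary \ref{total} give the Poisson point process and the convergence for $|X_t(x)|$. By Lemma \ref{markov}, the conclusions of Lemma \ref{types} hold almost surely for all the $X^i$. For $x_i\le x$, the number $X_t^{(j)}(x)$ lies between the $j$-th coordinate of $X_t^i$ and $|X_t(x)|$. This gives the convergence for each type, simultaneously in $x$. Lemma \ref{types} also shows that $\mathcal P=\{x_i;Z_i>0\}$. This set contains the jump times of $Z$ and is contained in $\{x;Z(x)>0\}$, so Corollary \ref{total} identifies $\mathcal S\cap\mathcal P$. \qed

\section{Subcritical processes}\label{sub}

We now work under the hypotheses of Theorem \ref{main}-ii). Since $\varrho\le0$, the matrix $M(0):=M(0+)$ is finite, and its Perron--Frobenius eigenvalue is non-positive. It is the generator of the mean semigroup. If $h$ is its positive right eigenvector, then $\la h,X_t\ra$ is a supermartingale. Finiteness of the mean gives
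\begin{equation}\label{own}
\psi_j(f_j)-C\|f\|\le\Psi_j(f)\le\psi_j(f_j)-\sum_{k\ne j}b_{jk}f_k .
\end{equation}
The off-diagonal entries of $M(y)$ are bounded and $M(y)\one=-\Psi(y\one)/y$. As $\varrho(y)$ lies between the largest diagonal entry and the largest row sum, we get $|\bar\Psi(y)-\min_j\psi_j(y)|\le Cy$. Consequently $\psi_j(y)/y\to\infty$ for all $j$, and $\int^\infty\ddr y/\psi_j(y)=\infty$ for at least one $j$. We call such a type \emph{persistent}. By (\ref{own}), any solution of $\dot u=\Psi(u)$ satisfies, for almost every $t$,
\begin{equation}\label{speed}
\frac{\ddr}{\ddr t}\|u(t)\|\ge\frac12\bar\Psi(\|u(t)\|)\quad\text{as soon as }\|u(t)\|\ge C .
\end{equation}
Let $K:=\{f\in\R_+^d;\Psi(f)\ge0\}$. By irreducibility, the non-zero elements of $K$ lie in $(0,\infty)^d$, so $t\mapsto v_t(f)$ is non-increasing for every $f\in K$. The set $K$ contains $y\one$ for large $y$.

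\begin{lemma}\label{fast}
The only zero of $\Psi$ is $0$, and $v_t(f)\to0$ as $t\to\infty$ for every $f$. For every $A>0$, $e^{At}|X_t|\to0$ in $\PP_\xi$-probability.
\end{lemma}
\begin{proof}
We have
\[
\Psi_j(f)+(M(0)f)_j=\frac{\sigma_j^2}2f_j^2+\int\big(e^{-\la f,r\ra}-1+\la f,r\ra\big)\pi_j(\ddr r)\ge0,
\]
with strict inequality if $f_j>0$. Multiplying by a positive left eigenvector of $M(0)$ shows that $\Psi(f)\ne0$ for $f\ne0$. The same identity shows that $yh\in K$ for all $y\geq 0$. So $v_t(yh)$ decreases to a zero of $\Psi$, which proves the second claim.

By (\ref{speed}), there is $y_A\ge1$ such that $\log\|v_s(f)\|$ decreases at rate at least $2A$ while $\|v_s(f)\|\ge y_A$. Therefore $v_{t/2}(e^{At}\one)\le y_A\one$, and $v_t(e^{At}\one)\le v_{t/2}(y_A\one)\to0$.
\end{proof}

\subsection{Classification of the waves}

Let $\W$ be the set of non-decreasing waves, including $0$, for which we set $Z_0=0$. Its elements take their values in $K$. By Lemma \ref{fast}, a non-zero $u\in\W$ satisfies $u(-\infty)=0$ and $\|u(+\infty)\|=\infty$. In what follows, relations between thresholds are meant almost surely under every $\PP_\xi$. By Lemma \ref{markov} they then hold $N$-almost everywhere.

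\begin{theorem}\label{class}
Every $u\in\W$ is sharp. There are $p\le d$ non-zero waves $u^1,\dots,u^p\in\W$, with pairwise non-proportional thresholds, such that every $u\in\W$ satisfies
\[
Z_u=\max_{l\le p}c_lZ_{u^l}\quad\text{for some constants }c_1,\dots,c_p\ge0 .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: sharpness.} Fix $\delta>0$. For each $n$, the $d+1$ vectors $u(n+k\delta)$, $0\le k\le d$, satisfy a linear relation $\sum_k\alpha_k(n)u(n+k\delta)=0$ with $\sum_k|\alpha_k(n)|=1$. Along a subsequence, $\alpha(n)\to\alpha\ne0$. Take the scalar product with $X_{n-\theta}$ and pass to the limit. Since $W_\theta$ is non-decreasing in $\theta$, we get for every $\theta$
\[
\sum_{k=0}^d\alpha_kW_{\theta+k\delta}=0\quad\text{a.s. on }\{W_{\theta+d\delta}<\infty\}.
\]
Isolate the last non-zero coefficient and use monotonicity again. This gives a constant $B\ge1$, independent of $\theta$, such that $W_\theta\le BW_{\theta-\delta}$ a.s.\ on $\{W_{\theta+d\delta}<\infty\}$. By iteration, $W_\theta\le B^nW_{\theta-n\delta}$ on the same event. On the other hand, (\ref{W}) gives
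\[
\E_\xi\big[1-e^{-B^nW_{\theta-n\delta}}\,\big|\,\F_{n\delta}\big]\le B^n\,\E_\xi\big[1-e^{-W_{\theta-n\delta}}\,\big|\,\F_{n\delta}\big]\le B^n\la u(\theta),X_{n\delta}\ra,
\]
which tends to $0$ in probability by Lemma \ref{fast}. Hence $W_\theta=0$ a.s.\ on $\{W_{\theta+d\delta}<\infty\}$, and so $\PP_\xi(W_\theta=0)\ge e^{-\la u(\theta+d\delta),\xi\ra}$. Letting $\delta\to0$ yields $\PP_\xi(W_\theta=0)\ge\E_\xi[e^{-W_\theta}]$. Thus $W_\theta\in\{0,\infty\}$ a.s.

\smallskip
\emph{Step 2: joins.} Order $\W$ pointwise. By (\ref{law}) at $t=0$, one has $u\le w$ if and only if $Z_u\le Z_w$. Moreover $Z_{u(\cdot+s)}=e^sZ_u$. For $u,w\in\W$ set
\[
(u\sqcup w)(t):=\lim_{s\to\infty}v_s\big(u(t+s)\vee w(t+s)\big).
\]
The limit is increasing and, by subadditivity, at most $u(t)+w(t)$. It defines the least element of $\W$ above $u$ and $w$. If $w^1,\dots,w^n\le u\le\sum_lw^l$, then $Z_u=\max_lZ_{w^l}$ by the definition of thresholds. This applies in particular to the join of the $w^l$. Since a wave of $\W$ is determined by its threshold,
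\begin{equation}\label{join}
u=w^1\sqcup\dots\sqcup w^n\iff w^1,\dots,w^n\le u\le\sum_lw^l\iff Z_u=\max_lZ_{w^l}.
\end{equation}
Call $u\ne0$ \emph{indecomposable} if $u=w\sqcup w'$ implies $u\in\{w,w'\}$. This property is preserved by time shifts.

\smallskip
\emph{Step 3: every $u\ne0$ is a finite join of indecomposable waves.} Call a representation $u=w^1\sqcup\dots\sqcup w^n$ irredundant if no term can be dropped. If $n>d$, then at each time $s$ one of the vectors $w^l(s)$ is below the maximum of the others. The same $l$ occurs along a sequence $s\to\infty$, so $w^l$ is below the join of the others. Irredundant representations therefore have length at most $d$. Choose one of maximal length $n$.

Consider the $n$-tuples $(\tilde w^l)$ in $\W$ with $\tilde w^l\le w^l$ and with join $u$. All of them are irredundant. By (\ref{join}) they form a compact set for pointwise convergence. Replace $(w^l)$ by such a tuple minimising $\sum_l|\tilde w^l(0)|$. Suppose that $w^1=w\sqcup w'$ with $w,w'\ne w^1$. The representation $u=w\sqcup w'\sqcup w^2\sqcup\dots\sqcup w^n$ has length $n+1$, so one term can be dropped. Dropping some $w^l$ with $l\ge2$ contradicts irredundancy. Dropping $w$ or $w'$ contradicts minimality, as a wave is determined by its value at $0$. So $w^1$ is indecomposable, and likewise for the other terms.

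\smallskip
\emph{Step 4: among any $d+1$ indecomposable waves $u^0,\dots,u^d$, two are comparable.} The set $K$ is closed. It is stable under minima, because $\Psi_j(f\wedge f')\ge\Psi_j(f)$ when $f_j\le f'_j$. Hence for each $j$ and $y\geq0$ there is a least element $f^j(y)$ of $K$ whose $j$-th coordinate is at least $y$, and $f^j(y)$ is non-decreasing in $y$. Since $u^l(s)\in K$,
\[
\max_jf^j\big(u^l_j(s)\big)= u^l(s)\le\sum_jf^j\big(u^l_j(s)\big).
\]
Choose a sequence $s_n\to\infty$ along which, for all $l$ and $j$, the functions $t\mapsto v_{s_n-t}(f^j(u_j^l(s_n)))$ converge to some $u^{l,j}\in\W$. This is possible because they are non-decreasing and bounded by $u^l$. We may also assume that, for each $j$, the order of the numbers $u_j^0(s_n),\dots,u_j^d(s_n)$ does not depend on $n$. For each $j$ the waves $u^{0,j},\dots,u^{d,j}$ are then totally ordered. By subadditivity and (\ref{join}), $u^l=u^{l,1}\sqcup\dots\sqcup u^{l,d}$. Thus $u^l=u^{l,j(l)}$ for some $j(l)$, and two indices $l$ share the same $j(l)$.

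\smallskip
\emph{Step 5: up to time shifts there are at most $d$ indecomposable waves.} Suppose that $u^0,\dots,u^d$ are indecomposable with pairwise non-proportional thresholds. Set
\[
D_{ll'}:=\inf\{s\in\R;\ Z_{u^l}\le e^sZ_{u^{l'}}\}\in(-\infty,\infty].
\]
These numbers satisfy the triangle inequality, and $D_{ll'}+D_{l'l}>0$ for $l\ne l'$. So every cycle of the complete directed graph on $\{0,\dots,d\}$ has positive $D$-length. Choose finite $D'_{ll'}<D_{ll'}$, $l\neq l'$, with the same property, and let $s_l$ be the least $D'$-length of a path from $0$ to $l$. Then $s_{l'}-s_l\le D'_{ll'}<D_{ll'}$ for $l\ne l'$. This means that the waves $u^l(\cdot+s_l)$ are pairwise incomparable, which contradicts Step 4.

The theorem follows by taking one indecomposable wave in each class of shifts and using Step 3.
\end{proof}

The next lemma links the waves to the total mass.

\begin{lemma}\label{compact}
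Let $t_n\to\infty$ and $f_n\in K$ be such that $v_{t_n}(f_n)$ is bounded. Along a subsequence, $v_{t_n-t}(f_n)\to u(t)$ for all $t$, for some $u\in\W$. Along this subsequence, for all $z>0$ and $\xi$,
\[
\exp\big(-\la f_n,X_{t_n+\log z}\ra\big)\longrightarrow1_{\{Z_u\le z\}}\quad\text{in }\PP_\xi\text{-probability}.
\]
If $w^n\to u$ pointwise in $\W$, then $Z_{w^n}\to Z_u$ in $\PP_\xi$-probability.
\end{lemma}
\begin{proof}
For the first claim it suffices to bound the non-decreasing functions $u^n(t):=v_{t_n-t}(f_n)$ at each fixed time $T>0$. For a persistent type, $\dot u^n_j\le\psi_j(u^n_j)$ bounds $u_j^n$ on $[0,T+1]$ uniformly in $n$. Let $J$ be the set of the other types. If $\|u^n(T)\|$ is large enough, then on $[T,T+1]$ the largest coordinate belongs to $J$, and (\ref{own}) gives $\frac{\ddr}{\ddr t}\|u^n\|\ge\frac12\min_{j\in J}\psi_j(\|u^n\|)$. Hence
\[
1\le2\sum_{j\in J}\int_{\|u^n(T)\|}^\infty\frac{\ddr y}{\psi_j(y)},
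\]
which bounds $\|u^n(T)\|$.

Let $\eta_n:=\exp(-\la f_n,X_{t_n+\log z}\ra)$ and $A:=\{Z_u\le z\}$. By (\ref{law}), $\E_\xi[\eta_n|\F_t]\to\PP_\xi(A|\F_t)$ for each $t$. So $\eta_n\to1_A$ weakly in $L^2$. Since $0\le\eta_n\le1$,
\[
\E_\xi|\eta_n-1_A|=\E_\xi[1-\eta_n;A]+\E_\xi[\eta_n;A^c]\longrightarrow0 .
\]
The same argument with $\eta_n=1_{\{Z_{w^n}\le z\}}$ proves the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{main}-ii)}

Since a persistent type exists, $\la v_t(y\one),\m\ra\to\infty$ as $y\to\infty$ for each $t$. For large $y$ we can thus define $t(y)$ by $\la v_{t(y)}(y\one),\m\ra=1$, and $t(y)\to\infty$. By Lemma \ref{compact}, the set $\W_1:=\{u\in\W;\la u(0),\m\ra=1\}$ is non-empty. It is compact for pointwise convergence, by the same lemma applied to $t_n=n$ and $f_n=w^n(n)$ with $w^n\in\W_1$. In particular $p\ge1$ in Theorem \ref{class}. Set $F_l:=F_{u^l}$ and $Z_i^l:=Z_{u^l}(X^i)$. Proposition \ref{ext} gives (\ref{vector}). The $l$-th marginal of $\mu$ has tail $\la u^l(-\log z),\m\ra$, which is continuous and tends to $\infty$ as $z\to0$.

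\smallskip
\emph{The Eves.} Fix $x>0$ and a sequence $t_n\to\infty$, which by right-continuity we may take rational. It is enough to prove the first limit in (\ref{eves}) along a subsequence. For rational $q>0$, define $y_n(q)$ by $\la v_{t_n}(y_n(q)\one),\m\ra=q$. By Lemma \ref{fast}, $y_n(q)\to\infty$. Lemma \ref{compact} and a diagonal extraction give waves $w^q\in\W$, non-decreasing in $q$, with $\la w^q(0),\m\ra=q$. The sets $A_q:=\{Z_{w^q}>1\}$ increase with $q$, and $N(A_q)=q$. So almost surely there is a rational $q$ for which the following event occurs:
\[
E_q:=\{\text{exactly one atom }i\text{ has }x_i\le x\text{ and }X^i\in A_q\}.
\]
Let $Y$ be obtained from $X(x)$ by deleting the atoms in $A_q$. Its law is $\PP_{x\m}(\,\cdot\,|Z_{w^q}\le1)$. By Lemma \ref{compact}, $y_n(q)|Y_{t_n}|\to0$ in probability, whereas $y_n(q)|X_{t_n}(x)|\to\infty$ in probability on $E_q$. Therefore $|X^i_{t_n}|/|X_{t_n}(x)|\to1$ in probability on $E_q$. The atom $i$ maximises $Z_{w^q}=\max_lc_lZ_{u^l}$ among the atoms of $[0,x]$, so $x_i$ is one of the $\mathsf e_l(x)$.

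\smallskip
\emph{The super-individuals.} Choose a sequence of rational times along which the limit just proved holds almost surely for all rational $x$. If $x_i$ is not a jump time of any $Z^l$, then for rational $x>x_i$ close enough to $x_i$, all the $\mathsf e_l(x)$ are smaller than $x_i$. Along the chosen sequence $|X_t(x_i-)|/|X_t(x)|\to1$, so $x_i\notin\mathcal S$.

\smallskip
\emph{The passage times.} Let $w^y$ minimise $|w(0)-v_{t(y)}(y\one)|$ over $w\in\W_1$. Write $Z_{w^y}=\max_lc_l(y)Z_{u^l}$ and set $a_l(y):=e^{t(y)}c_l(y)$. Any sequence tending to $\infty$ has a subsequence $(y_n)$ along which $v_{t(y_n)-\cdot}(y_n\one)$ converges to some $u\in\W_1$. Then $w^{y_n}(0)\to u(0)$. By compactness $w^{y_n}\to u$, and so $Z_{w^{y_n}}\to Z_u$ in $\PP_{x\m}$-probability.

Fix $z>0$ and let $s_n:=t(y_n)+\log z$. By Lemma \ref{compact}, $y_n|X_{s_n}(x)|$ tends in probability to $0$ on $\{Z_u\le z\}$ and to $\infty$ on $\{Z_u>z\}$. As $\la h,X\ra$ is a supermartingale,
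\[
\PP\Big(\sup_{t\ge T_x(y)}y|X_t(x)|>R\Big)\le C/R\quad\text{for all }y,R>0.
\]
Hence the symmetric difference of $\{T_x(y_n)\le s_n\}$ and $\{Z_u\le z\}$ has probability tending to $0$. This shows that $e^{T_x(y_n)-t(y_n)}\to Z_u$ in probability. Since $0<Z_u<\infty$ a.s., the second limit in (\ref{eves}) follows. \qed

\subsection{Proof of Theorem \ref{main}-iii)}

Let $u\in\W$ be non-zero, let $\delta>0$ and set $y_t:=\min_ju_j(t)$. Then $\|u(t)\|\le\chi(y_t)$. Condition (\ref{mig}) forces $\chi$ to be finite, so $y_t\to\infty$. By (\ref{speed}) and (\ref{mig}), for large $t$,
\[
\int_{\|u(t-\delta)\|}^{\|u(t)\|}\frac{\ddr z}{\bar\Psi(z)}\ge\frac\delta2>\int_{y_t}^{\|u(t)\|}\frac{\ddr z}{\bar\Psi(z)} .
\]
Thus $\|u(t-\delta)\|\one\le u(t)$, which gives (\ref{har}). By (\ref{speed}) again, $g(t+2\delta)\ge\|u(t+\delta)\|\ge2g(t)$ for large $t$. So the function $G_u$ attached to $u$ is slowly varying at $\infty$. Corollary \ref{total} gives the convergence and, since $Z(x)>0$ for all $x>0$, the description of $\mathcal S$.

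If $w\in\W$ is another non-zero wave, evaluating both limits at the times $T_1(y)$ shows that the deterministic ratio $G_u(y)/G_w(y)$ has a limit in $(0,\infty)$. Hence $Z_u$ and $Z_w$ are proportional, and $p=1$. \qed

\medskip
Let us check that (\ref{mig2}) implies (\ref{mig}). Set $\phi(y):=\max_j\psi_j(y)/y$. Each function $\psi_j(y)/y$ is concave and increases to $\infty$, so $\phi(\lambda y)\le2\lambda\phi(y)$ for $\lambda\ge1$ and large $y$. By (\ref{own}), $b_{jk}f_k\le\psi_j(f_j)$ for $f\in K$. Iterating along paths of the graph $\{b_{jk}>0\}$, we get for large $y$
\begin{equation}\label{chi}
y\le\chi(y)\le y\,\phi(y)^C .
\end{equation}
The integral in (\ref{mig}) is therefore at most $Cy\log\phi(y)/\bar\Psi(y)$, which tends to $0$.

\subsection{Two counterexamples}

Both examples use the one-type case of Theorem \ref{main}-iii), due to \cite{FM}, in the following form. Let $Y$ be a CSBP whose mechanism $\psi$ is subcritical, persistent and of infinite variation, and let $H(y):=\int_1^y\ddr z/\psi(z)$. Then $H(1/Y_t)-t$ has a finite almost-sure limit with a continuous law. Moreover the share of one ancestor, the Eve, tends to $1$ almost surely \cite{DL,FM}.

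\begin{example}[The bound $d$ is attained]\label{ex1}
Let $d\ge2$ and take types modulo $d$. For a sequence $r_n$ decreasing fast to $0$, set
\[
\Psi_j(f)=\psi_j(f_j)-(1-e^{-f_{j+1}}),\qquad\psi_j(y)=y+\sum_{n\ge1,\ n\equiv j}\frac{2^n}{r_n}\big(e^{-yr_n}-1+yr_n\big).
\]
For $1/r_n\ll y\ll1/r_{n+1}$, the ratio $\psi_j(y)/y$ is close to $1+\sum_{n'\le n,\,n'\equiv j}2^{n'}$. When $n\geq d$, this is strictly smallest for $j\equiv n+1$. Let $H_j$ be the function $H$ of $\psi_j$. Choosing the $r_n$ recursively, we obtain $y_n\to\infty$ such that
\[
H_j(y_n)\ge H_k(y_n)+n\quad\text{for }n\ge d,\ j\equiv n+1\text{ and }k\ne j.
\]
All the types are then persistent, and $M(0)\one=0$. The hypotheses of Theorem \ref{main}-ii) hold.

Suppress the births from one type to the next. What remains is a family of $d$ independent one-type flows, with finite time-integrated mass on $[0,1]$. The suppressed births occur at rate one per unit of mass, so this family coincides with $X$ on $[0,1]$ on an event $E$ of positive probability.

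Fix $j$ and let $n\to\infty$ with $n+1\equiv j$. At the times $t_n=H_j(y_n)-n/2$ we have, on $E$, $y_nX^{(j)}_{t_n}(1)\to\infty$ and $y_nX_{t_n}^{(k)}(1)\to0$ for $k\ne j$. So the share of the Eve of type $j$ in the total mass tends to $1$ along $(t_n)$. These $d$ Eves are distinct, and (\ref{eves}) forces $p=d$.

Along the same indices, $T_1(y_n)-H_j(y_n)$ converges on $E$ to a variable $\zeta_j$ determined by the $j$-th one-type flow. The $\zeta_j$ are independent with continuous laws. If $e^tG(1/|X_t(1)|)$ converged almost surely in $(0,\infty)$ for some function $G$, then $T_1(y)+\log G(y)$ would converge. The difference $\zeta_1-\zeta_2$ would then be constant on $E$, which is impossible.
\end{example}

\begin{example}[The concentration is not almost sure]\label{ex2}
Let $d=2$, $\ell(y)=\log(1+y)$ and $\psi(y)=y+y\,\ell(\ell(\ell(y)))$. This is a branching mechanism, because $\ell\circ\ell\circ\ell$ is a complete Bernstein function. Set
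\[
\Psi_1(f)=\psi(f_1)-f_2,\qquad\Psi_2(f)=f_2^2+f_2-(1-e^{-f_1}).
\]
The hypotheses of Theorem \ref{main}-ii) hold. Suppress the births from type $2$ to type $1$. As above, with positive probability this does not change the flow on $[0,1]$. In the modified flow, let $Y$ be the progeny of one of the three thirds of $[0,1]$, and let $\tilde Y$ be the progeny of the other two.

The first coordinates of $Y$ and $\tilde Y$ are CSBPs with mechanism $\psi$. The function $w=H^{-1}$ satisfies $(\log w)'(t)=O(\log\log t)$, so both are almost surely of order $t^{o(1)}/w(t)$. Given the first coordinate, the second is a Feller diffusion with mechanism $y^2+y$ and with the first coordinate as immigration rate. Apart from the progeny of its initial mass, which dies out, it is a Poisson sum of excursions. The excursion measure gives mass $1/(e^z-1)$ to heights above $z$, mass $1/(e^r-1)$ to lifetimes above $r$, and mean $e^{-r}$ to the size at age $r$.

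In $Y$, the excursions born at time $s$ that reach $s^{3/4}/w(s)$ within one unit of time occur at rate $s^{-3/4+o(1)}$, which is not integrable. So there are times $\tau_n\to\infty$, independent of $\tilde Y$, at which $|Y_{\tau_n}|\ge\tau_n^{2/3}/w(\tau_n)$. In $\tilde Y$, given the first coordinate, the probability that an excursion of age above $1$ is alive at time $t$ tends to $0$, and the younger excursions have expected mass $t^{o(1)}/w(t)$. So $t^{-1/2}w(t)|\tilde Y_t|\to0$ in probability.

Hence $\limsup_{t\to\infty}|Y_t|/|\tilde Y_t|=\infty$ almost surely, for each of the three thirds. Since $p\le2$, one of them contains no $\mathsf e_l(1)$. The first convergence in (\ref{eves}) is therefore not almost sure.
\end{example}

\section{Explicit renormalisation and Neveu's processes with migration}\label{neveu}

\begin{Prop}\label{explicit}
Consider either the setting of Theorem \ref{main}-i) and let $y\to0$, or that of Theorem \ref{main}-ii) with (\ref{mig2}) and let $y\to\infty$. Suppose that the entries of $M(y)$ are $O(|\log y|^B)$ for some $B$, and that eventually $|\varrho(y)|\ge|\log y|^\beta$ for some $\beta>1/2$. Then, for $y_0$ small enough in the first case and large enough in the second, there is $c>0$ such that
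\[
G(y)\sim c\exp\Big(\int_y^{y_0}\frac{\ddr z}{|\bar\Psi(z)|}\Big).
\]
\end{Prop}
\begin{proof}
Let $u$ be the wave that defines $G$, and set $L(t):=|\log g(t)|$. We first show that for large $t$
\begin{equation}\label{poly}
\|u(t)\|\le L(t)^C\min_ju_j(t).
\end{equation}
In the subcritical case this follows from (\ref{chi}). In the supercritical case, let $\nu\le CL(t)^B$ be the largest row sum of $M(\|u(t)\|)$, which tends to $\infty$, and let $t'=t-1/\nu$. If $f_j=\|f\|\ge\|u(t)\|$, then $-\Psi_j(f)\le-\Psi_j(\|f\|\one)\le\nu\|f\|$. Hence $\|u(t')\|\le e\|u(t)\|$. By (\ref{lin}) and irreducibility, $u(t')\ge c\nu^{1-d}\|u(t)\|\one$. This gives (\ref{poly}) at $t'$, and $t'$ takes all large values because it depends continuously on $t$.

Let $\lambda(y)$ be a positive left eigenvector of $M(y)$. The inequalities $(\varrho-M_{kk})\lambda_k\ge M_{jk}\lambda_j$, $j\neq k$, show that the ratios of its coordinates are at most $|\log y|^C$.

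Set $R(s):=|\varrho(e^{-\eps s})|$, which is non-decreasing for large $s$. Let $R_n:=R(n^2)$ and define $t_n$ by $L(t_n)=n^2$. By (\ref{poly}), on $[t_n,t_{n+1}]$ all the coordinates of $u$ lie between $e^{-\eps(n-1)^2}$ and $e^{-\eps(n+2)^2}$. Apply (\ref{comp}) at these two values of $y$, multiply by $\lambda(y)$ and integrate. For $t\in[t_n,t_{n+1}]$ we obtain
\[
R_{n-1}(t-t_n)-C\log n\le L(t)-n^2\le R_{n+2}(t-t_n)+C\log n,
\]
and therefore
\[
\Big|t-t_n-\int_{n^2}^{L(t)}\frac{\ddr s}{R(s)}\Big|\le(2n+1)\Big(\frac1{R_{n-1}}-\frac1{R_{n+2}}\Big)+\frac{C\log n}{R_{n-1}} .
\]
Since $R_n\ge n^{2\beta}$, summation by parts shows that the right side is summable in $n$. So $t-\int^{L(t)}\ddr s/R(s)$ converges. The result follows from $\log G(g(t))=\eps t$ and the change of variable $z=e^{-\eps s}$.
\end{proof}

\begin{example}
Let $Q$ be the generator of an irreducible Markov chain on the types. Take $\Psi_j(f)=\alpha_jf_j\log f_j-(Qf)_j$, with $\alpha_j\ge0$ and $\alpha:=\max_j\alpha_j>0$. The process does not explode, since $-\Psi_j(y\one)\le\alpha y\log(1/y)$ for $y\le1$. Here $\varrho(y)=\alpha\log(1/y)+O(1)$, so $G(y)\sim c(\log1/y)^{1/\alpha}$. Almost surely, for all $x$ with $Z(x)>0$ and all types $j$,
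\[
e^{-\alpha t}\log X_t^{(j)}(x)\underset{t\to\infty}{\longrightarrow}(Z(x)/c)^\alpha .
\]
Take now $\Psi_j(f)=\alpha_j(1+f_j)\log(1+f_j)-(Qf)_j$, with $\alpha:=\min_j\alpha_j>0$. Condition (\ref{mig2}) holds and $G(y)\sim c(\log y)^{-1/\alpha}$. Almost surely, for all $x>0$,
\[
e^{-\alpha t}\log|X_t(x)|\underset{t\to\infty}{\longrightarrow}-(c/Z^1(x))^\alpha .
\]
Thus the fastest type sets the speed of growth, and the slowest type sets the speed of decay.
\end{example}

\end{document}
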